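\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sw}{\mathcal{S}}

\begin{document}
\title{Uniqueness and blow-up sets of global conservative solutions of the nonlocal NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the integrable nonlocal nonlinear Schr\"odinger equation after blow-up. Rybalko and Shepelsky continued such solutions by a Riemann-Hilbert problem, for $H^{1,1}$ data close to multisolitons. Working without spectral assumptions, we prove that this continuation is the only smooth decaying solution that can have a discrete singular set; no condition is imposed at the singularities. For generic data the blow-up set is indeed discrete. Neither smoothness nor genericity can be dropped. Uniqueness fails in $H^{1,1}$ even if mass, momentum and energy are conserved. In the focusing case, every compact set not containing $0$ is the set of blow-up times for some Schwartz datum. For both signs we characterize the sets on which a solution can blow up at a fixed time.
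\end{abstract}

\section{Introduction}
This paper concerns the Cauchy problem for the nonlocal nonlinear Schr\"odinger (NNLS) equation
\begin{subequations}\label{ivp}
\begin{align}
\label{nnls}
&i\partial_tq(x,t)+\partial_x^2q(x,t)+2\sigma q^2(x,t)\overline{q(-x,t)}=0,\quad x,t\in\R,\quad\sigma=\pm1,\\
&q(x,0)=q_0(x),
\end{align}
\end{subequations}
with $q_0$ in the Schwartz space $\Sw(\R)$ or in $H^{1,1}(\R)=\{f: f,f',xf\in L^2(\R)\}$. Throughout,
\begin{equation}\label{red}
p(x,t)=-\sigma\overline{q(-x,t)}.
\end{equation}
The first three conserved quantities (mass, momentum and energy) are
\[
I_1=\int qp\,dx,\qquad I_2=\int qp_x\,dx,\qquad I_3=\int(q_xp_x+q^2p^2)\,dx.
\]

The equation and its inverse scattering transform (IST) are due to Ablowitz and Musslimani \cite{AM13,AM16}. The conserved quantities control no norm, and Genoud \cite{G17} showed that data which are small in $H^s$ can blow up. Global solutions without singularities were obtained for data small in $L^1$ by Zhao and Fan \cite{ZF}, Rybalko and Shepelsky \cite{RS} and Takaoka \cite{T26}. Chen, Lu and Wang \cite{CLW} treated data whose Fourier transform is supported in a half-line.

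Our starting point is the main theorem of \cite{RS} (Theorem 6 there). It assumes that the two spectral functions have no real zeros and the same finite number of simple zeros, and that the regularized reflection coefficients have modulus less than one. It then continues the solution, through a Riemann-Hilbert (RH) problem, to the complement of a closed set $\B\subset\R^2$. The continuation is conservative and is a limit of continuations of Schwartz data. A remark in \cite{RS} adds that $\B$ is discrete if a certain Jacobian does not vanish.

Two questions remain, even for these data. Is the continuation determined by the equation, or only by the method? What does $\B$ look like? For conservative solutions of Camassa-Holm and variational wave equations, existence \cite{BC07} was followed by uniqueness \cite{BCZ} and generic regularity \cite{BC17}. For the $L^2$-critical NLS equation, continuation is not unique \cite{M92}.

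The best one could hope for is that every datum has exactly one conservative solution with isolated singularities. We prove this for smooth solutions and generic data, and we show that it is false without either qualification.
\begin{itemize}
\item \emph{Uniqueness} (Theorem \ref{th-uniq}). A smooth decaying solution with countably many singular times, and a nowhere dense singular set at each of them, is determined by $q_0$. We assume neither conservation nor any bound near the singularities.
\item \emph{Generic regularity} (Theorem \ref{th-gen}). For generic data in $\Sw$ or in $H^{1,1}$, the Jacobian condition holds and $\B$ is discrete. Together with uniqueness, this characterizes the continuation of every $H^{1,1}$ datum without reference to the IST (Corollary \ref{cor}).
\item \emph{Exceptional data} (Theorems \ref{th-times} and \ref{th-slices}). For $\sigma=1$, the set $\B$ can be $\{0\}\times E$ with any compact $E\not\ni0$, even under the hypotheses of \cite{RS}. For both signs we find all possible time slices of $\B$; they may contain intervals. (Blow-up on an arbitrary compact set is known for a Schr\"odinger equation with a source term \cite{CHM}, by a different mechanism.)
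\item \emph{Non-uniqueness} (Theorem \ref{th-non}). Conservative solutions are not unique in $H^{1,1}$, even with just two singular points. They are not unique in the smooth class either, if one time slice may contain an interval.
\end{itemize}

As a preliminary step we construct the continuation for all $H^{1,1}$ data (Theorem \ref{th-ex}). This step adapts known tools. The treatment of arbitrary spectral singularities goes back to Zhou \cite{Z89} and Bilman and Miller \cite{BM}, and our formulation is in the spirit of Segal and Wilson \cite{SW}; see \cite{KWXZ} for a related approach to the local NLS equation. Hankel operators are used as in \cite{P84,GRR}.

The plan is as follows. Section \ref{s2} develops the IST. Section \ref{s3} proves uniqueness and generic regularity. Section \ref{s4} describes the blow-up sets of exceptional data, and Section \ref{s5} gives the examples of non-uniqueness. Two technical proofs are placed in the appendices.

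\section{IST method without spectral assumptions}\label{s2}
\subsection{Direct transform}
Equation \eqref{nnls} is the compatibility condition of
\begin{equation}\label{lax}
\Phi_x=(-ik\sigma_3+U)\Phi,\qquad
\Phi_t=\big(-2ik^2\sigma_3+2kU+i\sigma_3(U_x-U^2)\big)\Phi,\qquad
U=\begin{pmatrix}0&q\\p&0\end{pmatrix},
\end{equation}
where $\sigma_3=\operatorname{diag}(1,-1)$. Put $\theta=kx+2k^2t$ and $\Lambda=\left(\begin{smallmatrix}0&\sigma\\1&0\end{smallmatrix}\right)$. For scalar and matrix functions let
\[
f^\sharp(k)=\overline{f(-\bar k)},\qquad A^\sharp(k)=\Lambda\overline{A(-\bar k)}\Lambda^{-1}.
\]
Unless a direction is specified, limits as $k\to\infty$ are uniform in the closed half-planes concerned. The symbol $O(k^{-\infty})$ means $O(k^{-N})$ for every $N$. For $\Sigma\subset\R^2$ we write $\Sigma_t=\{x:(x,t)\in\Sigma\}$.

Let $\G$ be the group of functions $A:\R\to SL_2(\C)$ with $A-I\in H^1$ and $A_{12},A_{21}\in H^{1,1}$. Let $\G_\infty$ be the subgroup with $A-I\in\bigcap_sH^s$ and $A_{12},A_{21}\in\Sw$.

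\begin{definition}(States).
A frame is a function $\Psi=(\psi^-,\psi^+)\in H^1_{\rm loc}(\R;SL_2(\C))$ whose columns $\psi^\pm$ extend holomorphically to $\C^\pm$ and are continuous and nowhere zero in $\overline{\C^\pm}$. It is normalized if $\psi^-\to(1,0)^T$ and $\psi^+\to(0,1)^T$ as $k\to\infty$. Write
\[
\Psi^\sharp=(\varphi^+,\varphi^-),\qquad S=\Psi^{-1}\Psi^\sharp=\begin{pmatrix}a_1&b_2\\b_1&a_2\end{pmatrix}.
\]
Then $a_1=\det(\varphi^+,\psi^+)$ and $a_2=\det(\psi^-,\varphi^-)$ extend to $\C^+$ and $\C^-$. A frame is a state if $S\in\G$ and $a_1,a_2\to1$ in these half-planes. A state is smooth if $\Psi\in C^\infty$ and $S\in\G_\infty$. Two states are equivalent if $\tilde\Psi=\E\Psi$ with an entire matrix $\E=\E^\sharp$.
\end{definition}

The \emph{state of} $q_0\in H^{1,1}$ is the value at $x=0$ of the Jost solution of the $x$-equation which behaves like $e^{-ikx\sigma_3}$ as $x\to+\infty$. We use the following standard consequences of the Volterra equations \cite{BC84,Z98}, see also \cite[Sections 3, 4]{T26}. This matrix is a normalized frame, and $\Psi-I\in H^1$ and the scattering matrix $S\in\G$ depend continuously on the potential. For Schwartz potentials $\Psi\in C^\infty$ and $S\in\G_\infty$, and the dependence is smooth. These facts require neither spectral assumptions nor the relation \eqref{red}; the latter only serves to identify $\Psi^\sharp$ with the other Jost solution.

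As $\varkappa\to+\infty$,
\begin{equation}\label{trace}
\ln a_1(i\varkappa/2)=I_1\varkappa^{-1}-I_2\varkappa^{-2}-I_3\varkappa^{-3}+o(\varkappa^{-3}).
\end{equation}
Indeed, $\ln a_1=\int q\eta\,dx$, where $\eta$ solves the Riccati equation $\eta=(\varkappa+\partial_x)^{-1}(p-q\eta^2)$, so that $\varkappa\eta\to p$ in $H^1$. For Schwartz data the further coefficients give the higher conserved quantities $I_n$.

We admit general states because they also describe solutions at singular times. In particular, replacing $\Psi$ by the state $\Psi e^{2ik^2t_0\sigma_3}$ will amount to shifting time by $t_0$.

\subsection{Inverse scattering}
Let $\Psi$ be a state. For large $|k|$ put
\begin{equation}\label{m}
m=(\varphi^+/a_1,\ \psi^+)\ \text{ in }\C^+,\qquad m=(\psi^-,\ \varphi^-/a_2)\ \text{ in }\C^-.
\end{equation}
Then $\det m=1$, and $m^\sharp$ equals $ma_1^{\sigma_3}$ in $\C^+$ and $ma_2^{-\sigma_3}$ in $\C^-$.

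\medskip
\noindent\textbf{Basic RH problem:} given $(x,t)$, find an entire matrix $\Phi(x,t,\cdot)$ such that
\[
M:=\Phi\,m\,e^{i\theta\sigma_3}\to I,\qquad k\to\infty.
\]

By Liouville's theorem a solution has determinant one and is unique. Let $\B$ be the set of points where there is no solution. Other points are called \emph{regular}, and so are the times with $\B_t=\emptyset$. The formula for $m^\sharp$ shows that $\B$ is symmetric under $x\mapsto-x$ and
\begin{equation}\label{sym}
\Phi(-x,t)=\Phi(x,t)^\sharp.
\end{equation}

We reduce this problem to a Marchenko system. Take $\omega\in C_c^\infty(\C)$ equal to $1$ near all zeros of $a_1$ and $a_2$. Since $\psi^+\ne0$, the Bezout identity in the algebra of a closed half-disc and polynomial approximation give a polynomial column $\Pi$ with $\det(\Pi,\psi^+)\neq0$ on $\overline{\C^+}\cap\supp\omega$. The column
\[
X=\omega\,\Pi/\det(\Pi,\psi^+)+(1-\omega)\,\varphi^+/a_1
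\]
satisfies $\det(X,\psi^+)=1$. Hence $X=\psi^-+r_1\psi^+$ on $\R$ and $\bar\partial X=\alpha_1\psi^+$ in $\C^+$. Here $r_1\in H^{1,1}$ equals $b_1/a_1$ outside $\supp\omega$. The function $\alpha_1$ has bounded support and is bounded in $H^1$ on horizontal lines, because holomorphic functions inherit the local regularity of their boundary values. With $h(k)=\exp(-\sqrt{1-ik})$, set
\[
g_1(k)=\frac1\pi\iint_{\C^+}\frac{h(k)}{h(\zeta)}\frac{\alpha_1(\zeta)e^{2i\theta(\zeta)}}{k-\zeta}\,dA(\zeta),\qquad
Z_+=\big(Xe^{i\theta}-g_1\psi^+e^{-i\theta},\ \psi^+e^{-i\theta}\big).
\]
Since $\bar\partial g_1=\alpha_1e^{2i\theta}$, the matrix $Z_+$ is holomorphic in $\C^+$. Define $r_2,\alpha_2,g_2,Z_-$ in the same way in $\C^-$, with the roles of the columns exchanged. Then $\det Z_\pm=1$ and $Z_\pm=me^{i\theta\sigma_3}(I+O(k^{-\infty}))$. The functions
\[
\rho_1=r_1e^{2i\theta}-g_1,\qquad\rho_2=r_2e^{-2i\theta}-g_2
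\]
lie in $H^{1,1}(\R)$, and in $\Sw$ for a smooth state. To see this, note that the Cauchy integral over each horizontal line is a bounded Fourier multiplier.

To an entire row $\phi$ we associate
\[
W=(W_1,W_2)=\phi\,m\,e^{i\theta\sigma_3},\qquad(u,v)=\phi\,\Psi e^{i\theta\sigma_3}.
\]
On $\R$ we have
\begin{equation}\label{jump}
\phi Z_+=(u+\rho_1v,\ v),\qquad\phi Z_-=(u,\ v+\rho_2u).
\end{equation}
For $s>0$ let $\gamma_1(s)=\frac1{2\pi}\int\rho_1e^{iks}dk$ and $\gamma_2(s)=\frac1{2\pi}\int\rho_2e^{-iks}dk$. A residue computation gives $\gamma_j(s)=F_j(2x+s,t)$, where
\begin{equation}\label{F}
F_1(y,t)=\frac1{2\pi}\int_\R r_1e^{iky+4ik^2t}dk-\frac i\pi\iint_{\C^+}\alpha_1e^{iky+4ik^2t}dA,
\end{equation}
and similarly for $F_2$. Thus $F_j\in C(\R_t;H^{1,1}(y_0,\infty))$ for every $y_0$, and
\begin{equation}\label{lin}
\partial_tF_1=-4i\partial_y^2F_1,\qquad\partial_tF_2=4i\partial_y^2F_2.
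\end{equation}
By Stokes' formula, $F_1$ does not change if a multiple of $\psi^+$ with bounded support is added to $X$. So the $F_j$ are independent of our choices and agree for equivalent states.

Let $\langle f,g\rangle=\int_0^\infty fg\,ds$, and let $(\Gamma_jf)(s)=\langle\gamma_j(s+\cdot),f\rangle$. These are Hilbert-Schmidt operators on $L^2(\R_+)$. Put
\[
\K=\Gamma_1\Gamma_2,\qquad\tau(x,t)=\det(1-\K).
\]

\begin{proposition}\label{p-mar}
The formulas $u=c_1+\int_0^\infty f_1e^{-iks}ds$ and $v=c_2+\int_0^\infty f_2e^{iks}ds$ give a bijection between the entire rows with $W\to(c_1,c_2)$ and the solutions $f_1,f_2\in L^2(\R_+)$ of
\begin{equation}\label{mar}
f_1+\Gamma_1f_2=-c_2\gamma_1,\qquad f_2+\Gamma_2f_1=-c_1\gamma_2.
\end{equation}
Moreover, $\B=\{\tau=0\}$.
\end{proposition}
\begin{proof}
If $W\to c$, then by \eqref{jump} the function $\phi Z_\pm-c$ is the Cauchy integral of $(\rho_1v,-\rho_2u)\in L^1\cap L^2$. The Fourier transform turns this into \eqref{mar}.

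Conversely, an $L^2$ solution is in $L^1$. For this, split $\gamma_j$ into a compactly supported part and a part of $L^1$ norm less than $1/2$, and use the Neumann series for the latter. So the right sides of \eqref{jump} extend to $\overline{\C^\pm}$ and tend to $c$. Multiplied by $Z_\pm^{-1}$, they glue to an entire row.

If $\tau\ne0$, we obtain both rows of $\Phi$. If $\Phi$ exists and $W\to0$, then $\phi\Phi^{-1}=WM^{-1}\to0$. Hence $\phi=0$, and $\tau\neq0$.
\end{proof}

A nonzero entire row with $W\to0$ will be called a \emph{null row}. Outside $\B$, the limits of $k(M-I)$ as $k\to\pm i\infty$ coincide, because the Cauchy density is integrable. We define, with these limits,
\begin{equation}\label{rec}
q=2i\lim kM_{12}=-2f_2(0)\big|_{c=(1,0)},\qquad p=-2i\lim kM_{21}=-2f_1(0)\big|_{c=(0,1)}.
\end{equation}
By \eqref{sym}, these functions satisfy \eqref{red}. Writing $(a\otimes b)f=\langle b,f\rangle a$, we have the following.

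\begin{proposition}\label{p-sol}
Let $\Psi$ be a state.
\begin{enumerate}[(i)]
\item $\K$ is $C^1$ in trace norm, and
\begin{equation}\label{dK}
\partial_x\K=-2\gamma_1\otimes\gamma_2,\qquad\partial_t\K=4i(\gamma_1'\otimes\gamma_2-\gamma_1\otimes\gamma_2').
\end{equation}
The set $\B$ is nowhere dense and lies in a sector $|x|<C(1+|t|)$.
\item Outside $\B$, equations \eqref{nnls} and \eqref{lax} hold in the sense of distributions. For real $k$, $\Phi\Psi e^{i\theta\sigma_3}\to I$ as $x\to+\infty$. If $\Psi$ is smooth, then $q$ is smooth and all its derivatives decay rapidly as $|x|\to\infty$, locally uniformly in $t$.
\item Let $J$ be a closed interval, bounded or not, such that $J\times[t_1,t_2]$ misses $\B$. Then $q\in C([t_1,t_2];H^{1,1}(J))$. Both $q$ in this space and $\tau\in C^1_{\rm loc}$ depend continuously on $F_1,F_2$.
\item If regular points $P_n$ tend to $P$ and $\Phi(P_n,k)$ is bounded for $|k|\le1$, then $P$ is regular. The function $|q|+|p|$ is unbounded near every point of $\B$.
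\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{AppA}. By (ii), at a regular time $t$ the state of $q(\cdot,t)$ is
\begin{equation}\label{group}
\Phi(0,t)\,\Psi\, e^{2ik^2t\sigma_3}.
\end{equation}
Hence $q(\cdot,t)$ has the spectral function $a_1$ of $\Psi$. Also, two states with the same $q$ at a common regular time are equivalent.

\begin{theorem}\label{th-ex}(Global conservative solution: arbitrary data).
Let $q_0\in H^{1,1}(\R)$, and let $q$ and $\B$ correspond to the state of $q_0$. In addition to Proposition \ref{p-sol}, the following holds.
\begin{enumerate}[(i)]
\item $\B_0=\emptyset$ and $q(\cdot,0)=q_0$.
\item $I_1,I_2,I_3$ take the same values at all regular times. If $q_0\in\Sw$, so do all $I_n$.
\item If $q_{0n}\to q_0$ in $H^{1,1}$ and $J\times[t_1,t_2]$ misses $\B$, then $q_n\to q$ in $C([t_1,t_2];H^{1,1}(J))$.
\end{enumerate}
\end{theorem}
\begin{proof}
At $t=0$ the RH problem is solved by the fundamental matrix of the $x$-equation normalized at $x=0$. This gives (i). Item (ii) follows from \eqref{group} and \eqref{trace}. For data near $q_0$ we can keep $\omega$ and $\Pi$ fixed. So $F_j$ depends continuously on the datum, which gives (iii).
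\end{proof}

For the data of \cite{RS}, the solution $M$ of the RH problem used there makes $Me^{-i\theta\sigma_3}m^{-1}$ entire. So $q$ is the solution of \cite{RS} wherever the latter is defined.

\section{Smooth solutions: uniqueness and generic regularity}\label{s3}
\subsection{The RH problem at a blow-up point}
In this subsection $\Psi$ is a smooth state. We first show that at every point the RH problem becomes solvable after a Schlesinger transformation (cf.\ \cite{JM}).

\begin{lemma}\label{l-chart}
\begin{enumerate}[(i)]
\item If $\phi\neq0$ is entire and $W$ grows at most polynomially, then $W$ has a nonzero asymptotic series $\hat W$ in powers of $1/k$. It is the same in both half-planes, and it is also the series of $(u,v)$ on $\R$.
\item For every $(x,t)$ there are $n\in\mathbb Z$ and an entire matrix $\Phi_n$ such that
\[
M_n:=\Phi_n\,m\,e^{i\theta\sigma_3}k^{-n\sigma_3}\to I.
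\]
If $\Phi_n$ exists at a point, then it exists nearby, and $\Phi_n$ and the coefficients of $\hat M_n$ are smooth in $(x,t)$. The series can be differentiated termwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=O(k^N)$. The proof of Proposition \ref{p-mar} applies with $c$ replaced by a polynomial row $(\pi_1,\pi_2)$ of degree at most $N$. The right sides of \eqref{mar} become $-\pi_2(-i\partial_s)\gamma_1$ and $-\pi_1(i\partial_s)\gamma_2$. Hence $f_1,f_2$ are smooth and rapidly decaying, and the density $(\rho_1v,-\rho_2u)$ is in $\Sw$. Its moments give the series. If the series were zero, all $k^j\phi$ would be null rows, whereas $\ker(1-\K)$ has finite dimension. This proves (i).

Let $\W(a,b)$ be the space of entire rows with $W_1=O(k^a)$ and $W_2=O(k^b)$, where $a,b\le N$. It is defined by the system for $(\pi,f)$, which has index $2N+2$, together with $2N-a-b$ bounded linear conditions on coefficients and moments. So it is the kernel of a Fredholm operator of index $a+b+2$, which is smooth in $(x,t)$.

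By (i), $\W(a,b)=0$ when $a$ and $b$ are very negative. Choose $(a,b)$ with $\W(a,b)=0$ and $a+b$ maximal; then $a+b\le-2$. There are rows in $\W(a+1,b)$ and in $\W(a,b+1)$ with $W_1\sim k^{a+1}$ and $W_2\sim k^{b+1}$, respectively. Their determinant is entire and is asymptotic to $k^{a+b+2}$. Hence $a+b=-2$, and these rows form $\Phi_n$ with $n=a+1$.

Finally, if $\Phi_n$ exists, then $\W(n-1,-n-1)=0$ by Liouville's theorem. The corresponding operator has index zero, so it is invertible at this point and nearby. Its inverse produces the rows of $\Phi_n$, with densities that are smooth functions of $(x,t)$ with values in $\Sw$.
\end{proof}

Let $P\in\B$, and choose a null row $\phi$ with the fastest decay:
\begin{equation}\label{null}
W=k^{-n}\big((c_1,c_2)+O(1/k)\big),\qquad(c_1,c_2)\ne0.
\end{equation}
It has no zeros, since otherwise we could divide it by $k-k_0$. The determinant of two null rows tends to zero and so vanishes. Therefore the null rows are the multiples of $\phi$ by polynomials of degree less than $n$, and $\dim\ker(1-\K)=n$. We call $n$ the \emph{order} of $P$.

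Let $(f_1^j,f_2^j)$ correspond to $k^{n-j}\phi$, $1\le j\le n$. The $f_1^j$ span the kernel of $1-\K$, and the $f_2^j$ span the kernel of its transpose. For a small trace class perturbation $\Delta$, taking the Schur complement gives
\begin{equation}\label{G}
\det(1-\K-\Delta)=e(\Delta)\det G,\qquad G_{jl}=\big\langle f_2^j,(\Delta+\Delta\mathcal R(\Delta)\Delta)f_1^l\big\rangle.
\end{equation}
Here the scalar $e\ne0$ and the bounded operator $\mathcal R$ are analytic in $\Delta$. The perturbed kernel has dimension $n$ if and only if $G=0$.

\begin{lemma}\label{l-null}
Let $P=(x,t)\in\B$.
\begin{enumerate}[(i)]
\item If $c_1c_2\ne0$, then $x$ is isolated in $\B_t$. If also $n=1$, then $\tau_x(P)\ne0$ and
\begin{equation}\label{ratio}
W_1W_2=\frac{c_1c_2}{k^2}\Big(1+\frac{\tau_t}{2\tau_x}\,\frac1k+O(k^{-2})\Big).
\end{equation}
\item If $x=0$, then $\sigma=1$ and $|c_1|=|c_2|$. If also $n=1$, then $\tau_t/\tau_x\in i\R$.
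\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $\Delta=\K(x+\varepsilon,t)-\K(x,t)$. By \eqref{dK} and the homogeneous system \eqref{mar},
\[
\Delta f_1^l=2\int_0^\varepsilon\gamma_1(\cdot+2y)f_2^l(2y)\,dy,\qquad
\langle f_2^j,\Delta f_1^l\rangle=-2\int_0^\varepsilon f_1^j(2y)f_2^l(2y)\,dy.
\]
Since $c_1c_2\neq0$, both $f_1^j$ and $f_2^j$ vanish at $0$ to order exactly $j-1$. Thus $\Delta f_1^l=O(\varepsilon^l)$ and likewise $\Delta^Tf_2^j=O(\varepsilon^j)$. So
\[
G_{jl}=\varepsilon^{j+l-1}\Big(\frac{C_jC_l'}{j+l-1}+O(\varepsilon)\Big),\qquad C_j,C'_l\ne0.
\]
The Hilbert matrix is invertible, so $\tau(x+\varepsilon,t)\sim C\varepsilon^{n^2}$ with $C\ne0$.

For $n=1$, \eqref{dK} gives $G_x=-2f_1f_2$ and $G_t=4i(f_1'f_2-f_1f_2')$, with all functions evaluated at $s=0$. Also $u=\frac{f_1}{ik}+\frac{f_1'}{(ik)^2}+\dots$ and $v=-\frac{f_2}{ik}+\frac{f_2'}{(ik)^2}+\dots$. Multiplying these gives \eqref{ratio}.

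(ii) The row $\tilde\phi(k)=\overline{\phi(-\bar k)}\Lambda^{-1}$ satisfies $\tilde WD=(\sigma W_2^\sharp,W_1^\sharp)$, where $D=m^{-1}m^\sharp$ is diagonal, unimodular and tends to $I$. Hence $\tilde\phi=\lambda\phi$ for a constant $\lambda$. Applying the operation twice gives $|\lambda|^2=\sigma$. So $\sigma=1$ and $|c_1|=|c_2|$. Moreover $W_1W_2/(c_1c_2)$ is invariant under $\sharp$, so the coefficient of $1/k$ in \eqref{ratio} is purely imaginary.
\end{proof}

\subsection{Uniqueness}
The main step is that the profile at a singular time determines the state.

\begin{proposition}\label{p-slice}
Let $\Psi,\tilde\Psi$ be smooth states and fix $t$. Suppose that $\Omega=\R\setminus(\B_t\cup\tilde\B_t)$ is dense and that $q(\cdot,t)=\tilde q(\cdot,t)$ on $\Omega$. Then the states are equivalent.
\end{proposition}
\begin{proof}
We omit $t$. The matrices $\Phi$ and $\tilde\Phi$ solve the same $x$-equation on $\Omega$, so $\E(x)=\tilde\Phi(x)^{-1}\Phi(x)$ is locally constant there. Let $\E_+$ be its value for large $x$. By Proposition \ref{p-sol}(ii), $\tilde\Psi=\E_+\Psi$. Since $\E(-x)=\E(x)^\sharp$, it suffices to show that $\E=\E_+$ on all of $\Omega$. Suppose not, and let
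\[
x_0=\inf\{x:\ \E=\E_+\text{ on }\Omega\cap(x,\infty)\}>-\infty.
\]
By Lemma \ref{l-chart}, there are $n,n'$ such that $\Phi_n$ and $\tilde\Phi_{n'}$ exist near $x_0$. For $x\in\Omega$ near $x_0$, the matrices $T=\Phi_n\Phi^{-1}=M_nk^{n\sigma_3}M^{-1}$ and $\tilde T=\tilde\Phi_{n'}\tilde\Phi^{-1}$ are unimodular polynomials in $k$. As formal series,
\begin{equation}\label{TT}
\tilde TT^{-1}=\hat{\tilde M}_{n'}\,k^{n'\sigma_3}D\,k^{-n\sigma_3}\hat M_n^{-1},\qquad D=\hat{\tilde M}^{-1}\hat M=I+O(1/k).
\end{equation}

We claim that one can take $n'=n$. For $x\in\Omega$ with $x>x_0$ we have $\tilde\Phi\tilde\Psi=\Phi\Psi$, so $D=I$ by Lemma \ref{l-chart}(i). Thus the series $Q(x)=\hat{\tilde M}_{n'}k^{(n'-n)\sigma_3}\hat M_n^{-1}$ is a unimodular polynomial for these $x$. Its coefficients are continuous, so the same holds at $x_0$. Then $Q(x_0)^{-1}\tilde\Phi_{n'}(x_0)$ has the defining property of $\tilde\Phi_n(x_0)$, which proves the claim.

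Now let $n'=n$, and let $x\in\Omega$ lie near $x_0$ on either side. The $x$-equation gives $D_x=-ik[\sigma_3,D]$. By induction on the coefficients, $D$ is diagonal. So \eqref{TT} equals $I+O(1/k)$, and hence $\tilde T=T$. Therefore $\E=\tilde\Phi_n^{-1}\Phi_n$ on $\Omega$ near $x_0$. The right side is smooth in a full neighborhood of $x_0$, and its derivative vanishes on a dense set. It is thus constant, which contradicts the definition of $x_0$.
\end{proof}

\begin{definition}\label{d-sol}(Blowing-up Schwartz solution).
Let $\Sigma\subset\R^2$ be closed, symmetric in $x$ and bounded in every strip $|t|\le T$, with $\Sigma_0=\emptyset$. A blowing-up Schwartz solution with singular set $\Sigma$ is a function $\tilde q\in C^\infty(\R^2\setminus\Sigma)$ which satisfies \eqref{ivp} there, and whose $x$-derivatives of all orders $\geq0$ decay rapidly as $|x|\to\infty$, locally uniformly in $t$.
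\end{definition}
This follows \cite[Definition 2]{RS}. We add the local uniformity in $t$, and we require nothing of $\tilde q$ near $\Sigma$.

\begin{theorem}\label{th-uniq}(Uniqueness).
Let $\tilde q$ be a blowing-up Schwartz solution with datum $q_0\in\Sw(\R)$. Suppose that every $\Sigma_t$ is nowhere dense, and that $\Sigma_t\neq\emptyset$ for at most countably many $t$; this holds if $\Sigma$ is discrete. Then $\B\subset\Sigma$, and $\tilde q$ coincides outside $\Sigma$ with the solution $q$ of Theorem \ref{th-ex}.
\end{theorem}
\begin{proof}
Say that a smooth state \emph{represents} $\tilde q$ on an open time interval if, over this interval, its set $\B$ lies in $\Sigma$ and its solution equals $\tilde q$ outside $\Sigma$.

The set of singular times is closed. Near any other time $t_1$, the state of $\tilde q(\cdot,t_1)$, shifted in time, represents $\tilde q$. Indeed, both functions are Schwartz solutions near $t_1$, and Gronwall's inequality applies to the $L^2$ norm of their difference. Two states representing $\tilde q$ on overlapping intervals are equivalent, by \eqref{group}.

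Let $\mathcal N$ be the set of times near which $\tilde q$ is not represented. It is closed and countable. If it is not empty, it has an isolated point $t_0$. Then $\tilde q$ is represented by a state $\Psi^-$ on $(t_0-\delta,t_0)$ and by a state $\Psi^+$ on $(t_0,t_0+\delta)$.

Let $x\notin\Sigma_{t_0}$. The $t$-equation in \eqref{lax} has bounded coefficients near $(x,t_0)$ for $|k|\le1$. So $\Phi^\pm(x,t,k)$ stays bounded as $t\to t_0\pm0$. By Proposition \ref{p-sol}(iv), $(x,t_0)$ is regular for both states, and both solutions equal $\tilde q$ there. By Proposition \ref{p-slice} the states are equivalent. Hence $t_0\notin\mathcal N$, a contradiction.

So one state represents $\tilde q$ for all $t$. By \eqref{group} it is equivalent to the state of $q_0$.
\end{proof}

\subsection{Generic data}
We call $P\in\B$ \emph{simple} if $d\tau(P):\R^2\to\C$ is invertible. Simple points are isolated in $\B$.

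We shall perturb states far from the origin. In Sections \ref{s4} and \ref{s5} these states will be singular at $t=0$, so we need the following lemma. It is proved in Appendix \ref{AppB}.

\begin{lemma}\label{l-tail}
Let $\Psi$ be a state, let $R>0$ with $(R,0)\notin\B$, and write $\Phi(x)=\Phi(x,0,\cdot)$. Let $Y$ be a normalized frame, put $\tilde\Psi=\Phi(R)^{-1}Ye^{-ikR\sigma_3}$, and assume that $\Psi^{-1}\tilde\Psi\in\G$. Then $\tilde\Psi$ is a state. It is smooth if $\Psi$ is smooth and $\Psi^{-1}\tilde\Psi\in\G_\infty$. At $t=0$ the following holds.
\begin{enumerate}[(i)]
\item For $|x|\le R$, the RH problems for $\Psi$ and $\tilde\Psi$ have the same solutions.
\item Let $x\ge R$. Let $u$ and $v$ be holomorphic in $\C^-$ and $\C^+$, continuous up to $\R$, with limits $c_1$ and $c_2$. Suppose that $\chi=(u,v)e^{-ik(x-R)\sigma_3}Y^{-1}$ is entire, of exponential type at most $x-R$. Then $\chi\Phi(R)\tilde me^{ikx\sigma_3}\to(c_1,c_2)$.
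\end{enumerate}
\end{lemma}

Let $\Psi$ be smooth with $\B_0\subset(-R,R)$, and let $\Sw_R$ be the space of Schwartz functions vanishing on $[-R,R]$. For $\xi\in\Sw_R$, let $\mu_\xi(x,k)e^{-ikx\sigma_3}$, $x\geq R$, be the Jost solution at $+\infty$ for the potential $q(\cdot,0)+\xi$. Take $Y=\mu_\xi(R)$ in the lemma and call the result $\Psi_\xi$.

The lemma applies. Indeed, extend the unperturbed and perturbed pairs $(q,p)$ from $[R,\infty)$ to Schwartz pairs that agree on $(-\infty,R]$. Then $\Psi^{-1}\Psi_\xi$ is the quotient of their scattering matrices, which is in $\G_\infty$. Applying (ii) to the rows of $\mu_\xi$, we see that $\Psi_\xi$ is a smooth state with the same set $\B_0$, and that its solution at $t=0$ is $q(\cdot,0)+\xi$.

\begin{proposition}\label{p-gen}
For all $\xi$ in a residual subset of $\Sw_R$, every blow-up point of $\Psi_\xi$ with $t\neq0$ is simple.
\end{proposition}
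\begin{proof}
\emph{Step 1: linearization.} Let $P=(x,t)$, $t\ne0$, be a blow-up point of $\Psi_{\xi_0}$ of order $n$, with null row \eqref{null}. We may assume $\xi_0=0$. Let $G_j$ be the entry $G_{n-j,n}$ in \eqref{G}, for $j=0$ and, if $n\ge2$, for $j=1$. Denote by $\delta$ the derivative in the direction $\xi$. From $\delta\K=\delta\Gamma_1\Gamma_2+\Gamma_1\delta\Gamma_2$ and \eqref{mar},
\begin{equation}\label{dG}
\delta G_j=-\frac1{2\pi}\int_\R k^j(\delta\rho_1\,v^2+\delta\rho_2\,u^2)\,dk.
\end{equation}
We test this on a wave packet which reaches the origin at time $t$:
\[
\xi(y)=\beta(y-4\kappa t)e^{-2i\kappa y+4i\kappa^2t},\qquad\beta\in C_c^\infty(\R),\quad\kappa t\to+\infty,\quad e^{2i\kappa x}=1.
\]
With $\hat\xi(k)=\int\xi e^{2iky}dy$ we have $\hat\xi(\kappa+s)=\hat\beta(s)e^{4i\kappa^2t+8i\kappa st}$.

On $\supp\xi$ we have $\mu_0=I+O(\kappa^{-\infty})$. Variation of constants gives $\Psi^{-1}\delta\Psi=-\hat\xi\,\mathrm e_{12}+O(\kappa^{-\infty})$ uniformly on $\R$, where $\mathrm e_{jl}$ are the matrix units. Since $b_1,b_2\in\Sw$,
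\[
\delta S=-(\Psi^{-1}\delta\Psi)S+S(\Psi^{-1}\delta\Psi)^\sharp=a_2(\hat\xi\,\mathrm e_{12}-\sigma\hat\xi^\sharp\,\mathrm e_{21})+O(\kappa^{-\infty}).
\]
The columns of $\delta Y$ are bounded in their half-planes uniformly in $\kappa$, and are $O(\kappa^{-\infty})$ on bounded real intervals. By the two-constants theorem they are $O(\kappa^{-\infty})$ on bounded subsets of the half-planes. Hence $\delta\alpha_j$, $\delta g_j$ and the restriction of $\delta r_j$ to $\supp\omega$ are $O(\kappa^{-\infty})$. Outside $\supp\omega$, up to the same error, $\delta r_2=\hat\xi$ and $\delta r_1=-\sigma\hat\xi^\sharp a_2/a_1$.

Substitute $k=\kappa+s$ in the second term of \eqref{dG} and $k=-\kappa-s$ in the first. By \eqref{null} and dominated convergence,
\begin{equation}\label{lim}
-2\pi\kappa^{2n-j}\delta G_j\to c_1^2B(x)-(-1)^j\sigma c_2^2\,\overline{B(-x)},\qquad B=\pi e^{it\partial_y^2}\beta.
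\end{equation}

If $x\ne0$, then $B(x)$ and $B(-x)$ can be prescribed freely, because the functions $e^{i(x\mp y)^2/4t}$ of $y$ are linearly independent. Suppose $\Re(\epsilon_0\delta G_0+\epsilon_1\delta G_1)\equiv0$. Then \eqref{lim} gives first $\epsilon_1=0$ and then $\epsilon_0=0$. So the real and imaginary parts of the $\delta G_j$ are independent real functionals on $\Sw_R$.

If $x=0$, each limit in \eqref{lim} is a nonzero real-linear function of $B(0)$. The same argument shows that the functionals $\Re(\epsilon_j\delta G_j)$ are independent for suitable constants $\epsilon_j$.

\emph{Step 2: transversality.} Let $\mathcal M$ be either $\{x\ne0,\,t\ne0\}$ or $\{x=0,\,t\ne0\}$, and let $d=\dim\mathcal M$. Let $P\in\mathcal M$ and $\xi_0$ be as above. Step 1 gives a compact neighborhood $Q\subset\mathcal M$ of $P$, a neighborhood $V$ of $\xi_0$, and a $C^1$ map $\mathcal H$ on $Q\times V$ built from the entries of $G$, with these properties:
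\begin{itemize}
\item $\mathcal H$ takes values in $\R^d$ if $n=1$, and in $\R^{2d}$ if $n\ge2$;
\item $\mathcal H$ vanishes at all blow-up points of order $n$;
\item its derivative along a fixed finite-dimensional subspace of $\Sw_R$ is onto.
\end{itemize}
By Sard's theorem, applied on translates of that subspace, $0$ is a regular value of $\mathcal H(\cdot,\xi)$ for a dense set of $\xi\in V$. This set is open, as $Q$ is compact.

For each $n$ and each $\mathcal M$, countably many such neighborhoods cover all pairs $(P,\xi_0)$ of order $n$. So for $\xi$ outside a meager set there are no points of order $n\ge2$ with $t\ne0$, and the points with $x\neq0$ are simple. At the points with $x=0$ we get $\tau_t\ne0$. These are simple too, by Lemma \ref{l-null}.
\end{proof}

\begin{theorem}\label{th-gen}(Generic regularity).
For every $T>0$, the data whose blow-up points in $|t|\le T$ are all simple, and hence finite in number, form an open dense set in $\Sw(\R)$ and in $H^{1,1}(\R)$. Consequently, for a residual set of $q_0\in\Sw(\R)$, problem \eqref{ivp} has a blowing-up Schwartz solution with a discrete singular set, and this solution is unique up to removable singularities.
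\end{theorem}
\begin{proof}
Near a given datum, the sets $\B\cap\{|t|\le T\}$ lie in a fixed compact set, because the $\Gamma_j$ are uniformly small for large $x$. So openness follows from the continuity of $\tau$ in $C^1_{\rm loc}$. Density in $\Sw$ follows from Proposition \ref{p-gen} applied to the state of $q_0$, and $\Sw$ is dense in $H^{1,1}$. The last claim follows from Baire's theorem and Theorems \ref{th-ex} and \ref{th-uniq}.
\end{proof}

Theorems \ref{th-ex}--\ref{th-gen} give a description of $q$ in terms of the equation alone.

\begin{corollary}\label{cor}
Every $q_0\in H^{1,1}(\R)$ is the $H^{1,1}$ limit of Schwartz data which admit blowing-up Schwartz solutions with discrete singular sets. For every such sequence, these solutions converge to $q$ in the sense of Theorem \ref{th-ex}(iii).
\end{corollary}

\section{Blow-up sets of exceptional solutions}\label{s4}
\subsection{The set of blow-up times}
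\begin{theorem}\label{th-times}(Prescribed blow-up times).
Let $\sigma=1$ and let $E\subset\R\setminus\{0\}$ be compact. Then there is $q_0\in\Sw(\R)$ with $\B=\{0\}\times E$. It can be chosen to satisfy the one-soliton hypotheses of \cite[Theorems 2 and 5]{RS}.
\end{theorem}
\begin{proof}
By the scaling $q\mapsto\delta q(\delta x,\delta^2t)$, we may assume that $E$ lies in as short an interval as we wish. We perturb the solution $2e^{4it}/\sinh2x$, which is singular at all times.

\emph{Step 1: scattering data.} Let $a=(k-i)/(k+i)$, let $b\in\Sw$ be supported in $[1,\infty)$, and let $\zeta=e^{-i\varepsilon/2}$ with $\varepsilon$ real. Take
\[
a_1=a,\quad a_2=1/a,\quad b_1=b,\quad b_2=-b^\sharp,\qquad\varphi^\pm(\pm i)=\zeta\psi^\pm(\pm i).
\]
Since $bb^\sharp=0$, we have $\det S=1$ and $S^\sharp=S^{-1}$. The usual RH problem with two poles \cite{AM16,RS} is equivalent to \eqref{mar} with the kernels $F_1=\int e^{iky+4ik^2t}d\nu_1(k)$ and $F_2=\int e^{-ily-4il^2t}d\nu_2(l)$, where
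\[
d\nu_1=\frac{b}{2\pi a}\,dk+2\zeta\delta_i,\qquad d\nu_2=-\frac{ab^\sharp}{2\pi}\,dl+2\zeta\delta_{-i}.
\]
Suppose that their determinant satisfies $\tau(0,0)\ne0$. Then that problem has a unique solution at the origin, of the form \eqref{m}. Since $|\zeta|=1$, uniqueness gives $(\varphi^+,\varphi^-)=(\psi^-,\psi^+)^\sharp$. So we obtain a smooth state with these kernels. It therefore suffices to choose $b$ and $\varepsilon$ so that the zero set of $\tau$ in $x\ge0$ is $\{0\}\times E$. We then take $q_0=q(\cdot,0)$.

\emph{Step 2: the determinant.} The Fredholm series and the Cauchy-Binet formula give
\begin{equation}\label{series}
\tau=\sum_{n\ge0}\frac1{n!^2}\int\det\Big[\frac1{k_r-l_s}\Big]^2\prod_{r=1}^ne^{2i\theta(k_r)-2i\theta(l_r)}\,d\nu_1(k_r)\,d\nu_2(l_r).
\end{equation}
On the supports, $|k-l|\ge\max(|k|,|l|)\geq1$. If $\varrho$ is the largest modulus among the variables, Hadamard's inequality bounds the squared determinant by $n^n\varrho^{-2}$. The frequency in $t$ is $\sum(\lambda(k_r)-\lambda(l_r))$ with $\lambda(k)=4(k^2+1)$, and its modulus is at most $8n\varrho^2$.

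Let $\mathcal A$ be the Banach algebra of functions $w(t)=\int e^{i\lambda t}\hat w(d\lambda)$ with $\int(1+|\lambda|)|\hat w|(d\lambda)<\infty$. By these bounds, $\tau(0,\cdot)\in\mathcal A$ is a real-analytic function of $\varepsilon$ and of the finite measure $b\,dk$. They also give
\begin{equation}\label{close}
\partial_x^j\big(\tau/\zeta-1+e^{-4x}\big)=O(|\varepsilon|+\|b\|_{L^1}),\qquad j=0,1,
\end{equation}
uniformly in $x\ge0$ and $t\in\R$, for small $\varepsilon$ and $b$.

Sort the terms by the atoms they contain: $\tau(0,t)=T_0+\zeta(T_++T_-)+\zeta^2T_{+-}$, where the index $\pm$ marks the atom $\pm i$. By Cauchy's determinant formula, each integrand contains the factor $\prod_{r<s}(k_r-k_s)^2\prod_{r<s}(l_r-l_s)^2/\prod_{r,s}(k_r-l_s)^2$ over the real variables. It also contains $be^{i\lambda t}/2\pi$ for each real $k$ and $-b^\sharp e^{-i\lambda t}/2\pi$ for each real $l$. Apart from factorials, the remaining factors are
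\[
\begin{array}{c|cccc}
&\text{constant}&\text{each }k&\text{each }l&\#k-\#l\\\hline
T_0&1&1/a&a&0\\
T_{+-}&-1&a&1/a&0\\
T_+&2&1+k^2&(1+l^2)^{-1}&-1\\
T_-&2&(1+k^2)^{-1}&1+l^2&1
\end{array}
\]
Conjugating and exchanging $k\leftrightarrow-l$, we get $\overline{T_0}=-T_{+-}$ and $\overline{T_+}=-T_-$. Hence $D(t)=\tau(0,t)/(i\zeta)$ is real, and
\[
D=2\Im(e^{i\varepsilon/2}T_0+T_-)=\varepsilon+\frac2\pi\Im\int_1^\infty\frac{b(k)e^{i\lambda(k)t}}{1+k^2}\,dk+N,
\]
where $N$ is of at least second order in $(\varepsilon,b)$.

\emph{Step 3: the choice of $b$.} Let $L$ be the Fourier multiplier with a real even symbol $\ell\in C_c^\infty$ equal to $1$ on $[-8,8]$. For real $w\in\mathcal A$ define $b$ on $k\ge1$ by
\[
b(k)\,dk=i\pi(1+k^2)(1-\ell(\lambda))\,\hat w(d\lambda),\qquad\lambda=\lambda(k).
\]
Then $D=\varepsilon+w-Lw+N(w,\varepsilon)$, and $N$ commutes with translations in $t$.

Choose smooth functions $0\le f,\eta\le1$ such that $E$ is the zero set of $f$, and $\eta$ is compactly supported with $\eta=1$ on $\supp(1-f)$. As $E$ lies in a short interval, we can arrange that $\|L(\eta g)\|_\infty\le\frac14\|g\|_\infty$ for all $g$. Since $\eta L\eta$ maps $L^\infty$ boundedly into $\mathcal A$, the Neumann series for $1-\eta L$ converges on $\mathcal A$. By the implicit function theorem, the equation
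\begin{equation}\label{fix}
w=\eta\big(\varepsilon(f-1)+Lw-N(w,\varepsilon)\big)
\end{equation}
has a unique small real solution $w=O(\varepsilon)$.

This solution is smooth. Indeed, replace $f,\eta$ by their translates by $h$. The solution depends smoothly on $(h,\varepsilon)$, and by uniqueness it is the translate of $w$. Hence $w\in C_c^\infty$, and $b\in\Sw$ with $\|b\|_\infty=O(\varepsilon)$. The regularized reflection coefficients of \cite{RS} have moduli $|b|$ and $|b^\sharp|$, so the hypotheses there hold.

Let $\varepsilon>0$ be small. From \eqref{fix},
\[
D=\varepsilon f+(1-\eta)(N-Lw),\qquad\|Lw\|_\infty\le\varepsilon/3+O(\varepsilon^2).
\]
So $D=\varepsilon f$ where $\eta=1$, and $D\ge\varepsilon/2$ elsewhere. Thus $\tau(0,\cdot)$ vanishes exactly on $E$. Finally, $\Re(\tau/\zeta)=0$ at $x=0$, so \eqref{close} gives $\Re(\tau/\zeta)>0$ for all $x>0$.
\end{proof}

\subsection{The blow-up set at a fixed time}
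\begin{theorem}\label{th-slices}(Description of the time slices).
A set $K\subset\R$ equals $\B_{t_0}$ for some $q_0\in\Sw(\R)$ and $t_0>0$ if and only if $K$ is compact, $K=-K$, and
\begin{enumerate}[(i)]
\item for $\sigma=1$, the point $0$ is not an accumulation point of $K$;
\item for $\sigma=-1$, the point $0$ does not belong to $K$.
\end{enumerate}
The datum can be chosen so that all blow-up points with $t\ne t_0$ are simple.
\end{theorem}
\begin{proof}
Necessity follows from Proposition \ref{p-sol}(i) and Lemma \ref{l-null}. For sufficiency it is enough to find a smooth state with $\B_0=K$. Indeed, by Proposition \ref{p-gen} we may then assume that all its other blow-up points are simple. So some time $-t_0<0$ is regular, and we take $q_0=q(\cdot,-t_0)$.

Start with a smooth state $\Psi$ for which $\B_0=K\cap\{0\}$. If $0\notin K$ take $\Psi=I$; otherwise take a time shift of the state in Theorem \ref{th-times} with $E=\{1\}$. Choose $R>0$ such that $K_+=K\cap(0,\infty)$ lies in $(R,\infty)$. Replacing $\Psi$ by some $\Psi_\xi$ with $\xi\in\Sw_{R/2}$, we may assume that $q(x,0)=0$ and $p(x,0)=-e^{-2x}$ for $x\ge R$.

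Choose a real function $\vartheta$ with zero set $K_+$ and $\vartheta-1\in C_c^\infty(R,\infty)$. Put $z=2ik+2$ and
\[
H(x,k)=\vartheta(x)+\int_x^\infty\vartheta'(y)e^{z(y-x)}dy.
\]
Then $H_x=z(\vartheta-H)$, and $H\sim\vartheta-\vartheta'/z+\vartheta''/z^2-\cdots$ in $\overline{\C^+}$. Let
\[
\mu=A_1A_2,\qquad A_1=\begin{pmatrix}z+\vartheta'/\vartheta&-e^{2x}\vartheta\\e^{-2x}/\vartheta&0\end{pmatrix},\qquad A_2=\begin{pmatrix}1/z&e^{2x}H\\0&z\end{pmatrix}.
\]
Differentiation shows that $A_2e^{-ikx\sigma_3}$ solves the $x$-equation with the smooth pair $(e^{2x}\vartheta,0)$ in place of $(q,p)$. The factor $A_1$ is a Schlesinger transformation, and $\mu e^{-ikx\sigma_3}$ solves the $x$-equation with
\begin{equation}\label{pot}
q=e^{2x}(\vartheta''-\vartheta'^2/\vartheta),\qquad p=-e^{-2x}/\vartheta.
\end{equation}
Where $\vartheta\ne0$, $\mu$ is a normalized frame; note that $z$ vanishes only at $k=i$, where $H=1$. The choice $\vartheta\equiv1$ gives the Jost solution for $\Psi$.

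Apply Lemma \ref{l-tail} with $Y=\mu(R)$. We find
\[
\Psi^{-1}\tilde\Psi=I+\mathrm e_{12}\,z\int\vartheta'(y)e^{zy}dy\in\G_\infty,
\]
so $\tilde\Psi$ is a smooth state. The transfer matrix $A_2(x)e^{-ik(x-R)\sigma_3}A_2(R)^{-1}$ is entire, of exponential type at most $x-R$, and $A_1$ is a unimodular polynomial in $k$. If $\vartheta(x)\ne0$, part (ii) of the lemma therefore applies to both rows of $\mu(x)$, and $(x,0)$ is regular. If $\vartheta(x)=0$, it applies to
\begin{equation}\label{uv}
(u,v)=(e^{-2x}/z,\ H),
\end{equation}
which is a multiple of the first row of $A_2$ and has limit $(0,0)$. This gives a null row $\phi_x$. Hence $\tilde\B_0=K$.
\end{proof}

\begin{remark}(Concluding remarks to Theorems \ref{th-times} and \ref{th-slices}).
\begin{enumerate}[(i)]
\item A solution with Schwartz datum can stay singular during a whole time interval and then become regular again.
\item If $E$ or $K$ is infinite, Theorem \ref{th-uniq} shows that the datum admits no blowing-up Schwartz solution with a discrete singular set. So Theorem \ref{th-gen} does not extend to all data.
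\end{enumerate}
\end{remark}

\section{Solutions with several conservative continuations}\label{s5}
From now on $\Psi$ is the state $\tilde\Psi$ just constructed, with $0\notin K$. The null rows $\phi_y$ given by \eqref{uv} are multiples of rows of unimodular entire matrices, so they have no zeros. Since $u\sim e^{-2y}/(2ik)$, the points $(y,0)$, $y\in K_+$, have order one. On an interval where $\vartheta=0$, the row $e^{zy}\phi_y$ does not depend on $y$.

Write $\phi^\perp=(\phi_2,-\phi_1)^T$. Let $\beta$ be a complex measure supported in a closed interval, possibly a point, on which $\vartheta=0$. Put
\[
N_\beta=\int\phi_y^\perp\phi_y\,d\beta(y),\qquad\Psi^\beta=(I+N_\beta)\Psi.
\]
The entire matrix $N_\beta$ is the product of $\int e^{-2zy}d\beta$ and a fixed nonzero nilpotent matrix.

\begin{lemma}\label{l-sur}
$\Psi^\beta$ is a state, and it is smooth if $\beta$ has a $C_c^\infty$ density. At $t=0$ it is regular outside $K$, and there it has the same $q$ as $\Psi$. Different $\beta$ give inequivalent states. As $k\to i\infty$,
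\begin{equation}\label{a1}
a_1^\beta=a_1dd^\sharp+O(k^{-\infty}),\qquad d=1-\int e^{-2y}z^{-1}H(y,k)\,d\beta(y).
\end{equation}
\end{lemma}
\begin{proof}
Since $(\phi A)^\perp=A^{-1}\phi^\perp$ when $\det A=1$,
\begin{equation}\label{mNm}
m^{-1}N_\beta m=\int e^{iky\sigma_3}W^\perp We^{-iky\sigma_3}d\beta(y),
\end{equation}
where $W=O(1/k)$ corresponds to $\phi_y$. The same formula holds on $\R$ with $\Psi$ and $(u,v)$ in place of $m$ and $W$. So $\Psi^{-1}N_\beta\Psi$ and its derivative are $O(k^{-2})$, and $\Psi^{-1}\Psi^\beta\in\G$. For a smooth density, $\Psi^{-1}N_\beta\Psi\in\Sw$.

For $x\ge R$ outside $K$, put $\Phi^\beta=\Phi$ to the left of $\supp\beta$ and $\Phi^\beta=\Phi(I-N_\beta)$ to the right. On the right, $\Phi^\beta\Psi^\beta=\Phi\Psi$. On the left, in $\C^+$,
\[
\Phi N_\beta\psi^+e^{-ikx}=M\int\big(e^{2ik(y-x)}W_2^2,\ -W_1W_2\big)^Td\beta(y)=O(k^{-2}),
\]
and likewise for the other column in $\C^-$. So $\Phi^\beta\Psi^\beta e^{ikx\sigma_3}$ is a normalized frame, and the limits \eqref{rec} are unchanged. By \eqref{mNm}, $\Phi^\beta(x)\Phi(R)^{-1}=O(e^{(x-R)|\Im k|})$. Lemma \ref{l-tail} now shows that $\Psi^\beta$ is a state and that $\Phi^\beta$ solves its RH problem.

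An equivalence $\E$ multiplies $\Phi$ by $\E^{-1}$ on the right. As all our states have the same $\Phi(R)$, they are equivalent only when equal.

Finally, on the positive imaginary axis \eqref{mNm} gives $m^{-1}(I+N_\beta)\psi^+=(0,d)^T+O(k^{-\infty})$. Applying $\sharp$ and using $m^\sharp=ma_1^{\sigma_3}$, we obtain \eqref{a1}.
\end{proof}

\begin{theorem}\label{th-non}(Non-uniqueness).
Let $\sigma=\pm1$.
\begin{enumerate}[(i)]
\item There are $q_0\in\Sw(\R)$ and $t_0>0$ such that the only points of $\B$ with $0\le t\le2t_0$ are $(\pm1,t_0)$, and \eqref{ivp} has a continuum of distinct solutions outside these two points for $0\le t\le2t_0$. Each belongs to $C([t_1,t_2];H^{1,1}(J))$ whenever $J\times[t_1,t_2]$ misses the two points, and each conserves $I_1,I_2,I_3$ for all $t\ne t_0$.
\item There is $q_0\in\Sw(\R)$ with infinitely many blowing-up Schwartz solutions, any two of which differ at a common regular time. Each has countably many singular times, all its slices $\Sigma_t$ but one are finite, and it conserves every $I_n$.
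\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $K=\{\pm1\}$ and $\vartheta(x)=x-1$ near $x=1$. By \eqref{uv}, $W_1W_2=-e^{-2}z^{-2}+O(k^{-\infty})$ at $(1,0)$. Then \eqref{ratio} gives $\tau_t/\tau_x=4i$, so this point is simple. Choose $t_0>0$ so that it is the only zero of $\tau$ in $x\ge0$, $|t|\le t_0$.

Let $\beta=is\,\delta_1$ with small real $s$. The kernels \eqref{F} depend continuously on $s$, so $\tau^\beta\to\tau$ in $C^1_{\rm loc}$ as $s\to0$, and there are no zeros for large $x$. Hence $\tau^\beta$ has at most one zero in this region. It is $(1,0)$, since $p(\cdot,0)$ in \eqref{pot} is unbounded there.

We have $d=1+ise^{-2}z^{-2}+O(k^{-\infty})$ and $z^\sharp=z$. Therefore $dd^\sharp=1+O(k^{-4})$. By \eqref{a1} and \eqref{trace}, the solutions $q$ of $\Psi$ and $q^\beta$ of $\Psi^\beta$ have the same $I_1,I_2,I_3$.

Take $q$ for $-t_0\le t\le0$ and $q^\beta$ for $0\le t\le t_0$. They agree at $t=0$ outside $K$. So the resulting function solves \eqref{nnls} in the sense of distributions outside $(\pm1,0)$, and it has the stated regularity. By \eqref{group}, different $s$ give different functions at each $t\in(0,t_0]$. It remains to shift time by $t_0$.

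(ii) Take $K=[-2,-1]\cup[1,2]$, and let $\beta\neq0$ have a density in $C_c^\infty(1,2)$. By Proposition \ref{p-gen} there is one $\xi\in\Sw_3$ such that, for all $j=0,1,2,\dots$, the smooth state $(\Psi^{j\beta})_\xi=(I+jN_\beta)\Psi_\xi$ has only simple blow-up points for $t\neq0$. Let $q_j$ be its solution.

These states are inequivalent, as in Lemma \ref{l-sur}. Since $\Psi_\xi^{-1}N_\beta\Psi_\xi=O(k^{-\infty})$ on $\R$, their functions $a_1$ have the same asymptotic series. So all $I_n$ agree.

The $q_j$ coincide at $t=0$ outside $K$, and by \eqref{nnls} so do all their derivatives. Hence the solution with $j=0$ for $t\le0$, continued by $q_j$ for $t\ge0$, is smooth across $t=0$ outside $K$. Moving a regular negative time to $t=0$ completes the proof.
\end{proof}

\begin{remark}(Concluding remarks to Theorem \ref{th-non}).
\begin{enumerate}[(i)]
\item In Theorem \ref{th-uniq}, smoothness cannot be replaced by $H^{1,1}$ regularity, and the assumption that the slices are nowhere dense cannot be dropped. Conservation laws do not restore uniqueness in either case, so a selection rule such as Corollary \ref{cor} is needed.
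\item We do not know whether the countability assumption in Theorem \ref{th-uniq} can be weakened, or whether $\B$ always has measure zero. We also do not extend the long-time asymptotics of \cite{RS} to general data.
\end{enumerate}
\end{remark}

\appendix
\section{Appendix A}\label{AppA}
\begin{proof}[Proof of Proposition \ref{p-sol}]
\emph{Step 1: estimates.} Outside $\B$, the operator on the left of \eqref{mar} is invertible on $L^2$ and on $L^1\cap L^2$. Its inverse depends continuously on $\gamma_j\in H^{1,1}(\R_+)$. For bounded $t$ and large $x$ we have $\|\gamma_j\|_{L^1}\le1/2$ and $\|\gamma_j\|_{L^2}\le C/x$. With $c=(1,0)$,
\[
q=2F_2(2x,t)+2\langle\gamma_2,f_1\rangle.
\]
A Hankel operator with an $L^2$ kernel maps $L^1$ to $L^2$. So $f_1$ is $C^1$ in $x$ with values in $L^2$, and its derivative is bounded for large $x$. The last term above is therefore $O(x^{-2})$, and its derivative is $O(x^{-1})$. Dominated convergence gives (iii) for $J$ bounded below. The same holds for $p$, and \eqref{red} covers the remaining intervals.

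For a smooth state, all derivatives of $F_j$ decay rapidly, and we may differentiate \eqref{mar} any number of times. In all cases $\|f_j\|_{L^1}\to0$ as $x\to+\infty$, so $\Phi\Psi e^{i\theta\sigma_3}\to I$.

\emph{Step 2: the equations.} We use the classical dressing theorem \cite{AKNS,ZS74}: if smooth solutions $F_j$ of \eqref{lin} decay rapidly as $y\to+\infty$, and $\mu$ has the rows $(u,v)$ given by \eqref{mar} for $c=(1,0)$ and $c=(0,1)$, then $\mu e^{-i\theta\sigma_3}$ solves \eqref{lax} wherever $\tau\ne0$, with $q,p$ as in \eqref{rec}. For such $F_j$, \eqref{dK} follows because the derivatives of the kernel $\int_0^\infty\gamma_1(s+z)\gamma_2(z+s')dz$ are integrals of exact $z$-derivatives.

In general, approximate $r_j$ and $\alpha_j$ in \eqref{F} by test functions on $\R$ and in the open half-planes. The kernels converge in $C([-T,T];H^{1,1}(y_0,\infty))$, and Step 1 lets us pass to the limit. Equations \eqref{lax} extend from real to complex $k$ by analyticity.

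\emph{Step 3: the sector.} The norm of a Hankel operator is bounded by the supremum of its symbol, and also by the $L^1$ norm of its kernel. Split $r_j$ into a test function and a function bounded by $1/2$. Let $x\ge C(1+|t|)$ with $C$ large. By nonstationary phase, the test function contributes a kernel that is small in $L^1(\R_+)$. On $\supp\alpha_1$ we have $|e^{2i\theta}|\le e^{-x\Im k}$. So $\|g_1\|_\infty\le C'\|\alpha_1e^{2i\theta}\|_{L^3}$ is small, and likewise $\|g_2\|_\infty$. Thus $\|\Gamma_j\|<1$ and $\tau\ne0$. Negative $x$ follow by symmetry.

\emph{Step 4: nowhere density.} Suppose $\B$ has interior. Then $\dim\ker(1-\K)$ is constant and positive on some rectangle, and the kernels form a $C^1$ bundle there. Differentiate $(1-\K)f_1=0$ in $x$ and pair with any $f_2\in\ker(1-\K^T)$. By \eqref{dK}, $\langle f_2,\gamma_1\rangle\langle\gamma_2,f_1\rangle=0$. After shrinking the rectangle, and exchanging the indices if necessary, $\langle\gamma_2,f_1\rangle=0$ for all $f_1$ in the kernel.

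Then $(\partial_x\K)f_1=0$, so the kernel does not depend on $x$. Hence $\langle\gamma_2',f_1\rangle=0$ and $(\partial_t\K)f_1=0$, so the kernel is constant. Fix $f_1\ne0$ in it. The function $\langle\gamma_2,f_1\rangle$ of $(x,t)$ solves a free Schr\"odinger equation on $\R^2$ and vanishes on a rectangle. By Holmgren's theorem it vanishes on a horizontal strip. Thus $\Gamma_2f_1=0$ and $f_1=\K f_1=0$, a contradiction.

\emph{Step 5: proof of (iv).} Let $f^{(n)}$ solve \eqref{mar} at $P_n$, for a fixed $c$. Suppose $\|f^{(n)}\|_{L^2}\to\infty$ along a subsequence. Since the $\Gamma_j$ are compact, a further subsequence of $f^{(n)}/\|f^{(n)}\|_{L^2}$ has a nonzero limit. But $u$ and $v$ stay bounded in the unit half-discs, so the Laplace transforms of the limit vanish there. This is impossible. So $f^{(n)}$ is bounded, and a weak limit solves \eqref{mar} at $P$. Hence $P$ is regular.

Now suppose that $|q|+|p|$ is bounded on $Q\setminus\B$, where $Q=J\times(t_1,t_2)$ is a small open rectangle. By Step 4, $Q$ contains a regular point. By the $x$-equation and the criterion just proved, the horizontal segment of $Q$ through it is regular. Let $\Xi(t)=\int\eta(x)\Phi\,dx$, where $\eta\ge0$ is a test function on $J$ with integral one. For $|k|\le1$ and short $J$, the $x$-equation gives $\sup_J|\Phi|\le C|\Xi|$. In the $t$-equation we integrate the term with $U_x$ by parts and get $|\Xi'|\le C|\Xi|$. So $\Phi$ stays bounded as long as the segments are regular. The criterion now shows that all of $Q$ is regular.
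\end{proof}

\section{Appendix B}\label{AppB}
\begin{proof}[Proof of Lemma \ref{l-tail}]
Clearly $\tilde\Psi$ is a frame. With $A=\Psi^{-1}\tilde\Psi$ we have $\tilde S=A^{-1}SA^\sharp$, which lies in $\G$, or in $\G_\infty$ in the smooth case. In $\C^+$,
\[
m^{-1}\tilde\psi^+=e^{ikR}e^{ikR\sigma_3}M(R)^{-1}Y\begin{pmatrix}0\\1\end{pmatrix}=\begin{pmatrix}e^{2ikR}o(1)\\1+o(1)\end{pmatrix}.
\]
Applying $\sharp$, we get $m^{-1}\tilde\varphi^+=(1+o(1),\ e^{2ikR}o(1))^T$. The same argument works in $\C^-$. Hence $\tilde a_j\to1$, so $\tilde\Psi$ is a state. Also $e^{-ikx\sigma_3}m^{-1}\tilde me^{ikx\sigma_3}\to I$ for $|x|\le R$, which proves (i).

In (ii), the row in question is $\chi\tilde M(R)e^{ik(x-R)\sigma_3}$. Consider it in $\C^+$. Its second entry equals $v$ on $\R$, and hence in $\C^+$. The row $\chi$ is bounded on $\R$ and has exponential type at most $x-R$. So $\chi e^{ik(x-R)}$ is bounded in $\C^+$, and the first entry is bounded for large $|k|$. This entry tends to $c_1$ along $\R$ in both directions. By Lindel\"of's theorem it tends to $c_1$ uniformly. The lower half-plane is treated in the same way.
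\end{proof}

\end{document}
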